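\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hopcroft's Problem in High Dimensions: Faster than Cuttings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hopcroft's problem asks whether any of $n$ given points lies on any of $n$ given hyperplanes in $d$ dimensions. We give a deterministic algorithm that, for integer coordinates, counts all such incidences in time $n^{2-1/O(\sqrt{d\log d})}$, up to factors polynomial in $d$, $\log n$, and the bit length.

The best known exponent has been $2-2/(d+1)$ since the work of Chazelle (1993), and algorithms that count by geometric partitioning cannot save more than $O(1/d)$ in the exponent. Our bound is polynomially smaller in every sufficiently large fixed dimension. As Kasliwal, Polak, and Sharma do for 3SUM in preprocessed universes, we count modulo small numbers with a Fourier transform, and subtract an explicit list of false positives. The new ingredient is a transform that is much cheaper than FFT but has false positives of its own.

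We obtain the same running time for offline halfspace range counting when few points are very close to the bounding hyperplanes, for example when the points are random. We do not improve the known bounds in low dimensions or for real inputs.
\end{abstract}

\section{Introduction}

In Hopcroft's problem the input consists of $n$ points and $n$ hyperplanes in $d$-dimensional space, and the task is to detect, or count, the \emph{incidences}: pairs in which the point lies on the hyperplane. Equivalently, one looks for the zero entries in the product of an $n\times(d+1)$ matrix and a $(d+1)\times n$ matrix. It is the model problem of nonorthogonal range searching.

Chazelle~\cite{Cha93} used cuttings to solve it in time $n^{2-2/(d+1)}\log^{O(1)}n$ for every fixed $d$. Matou\v{s}ek~\cite{Mat93} reduced the logarithmic factor to $2^{O(\log^* n)}$, and Chan and Zheng~\cite{CZ22} removed it. To our knowledge, the exponent itself has not been improved in any dimension, even for integer inputs.

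There is a reason for this. Erickson~\cite{Eri96} defined a class of \emph{partitioning algorithms}, modelled on these methods, and proved that they need time $\Omega(n^{4/3})$ in the plane. Brass and Knauer~\cite{BK03} showed that in $d$ dimensions such algorithms need time $n^{2-O(1/d)}$ to count incidences, already on configurations of lattice points. The usual algebraic approach stops at the same place. It multiplies the equations of $g$ hyperplanes, which gives about $g^d$ monomials, and so it can only afford $g=n^{O(1/d)}$. Williams~\cite{Wil18} calls running times of this form \emph{barely subquadratic}.

The question we address is whether general algorithms are subject to the same limit: is $2-\Theta(1/d)$ the true exponent of Hopcroft's problem?

\subsection{Our results}
\label{sec:results}

For integer inputs the answer is no. Our main result, Theorem~\ref{thm:hopcroft}, is a deterministic algorithm that counts the incidences of every point in total time\footnote{Throughout, $\Ot$ hides a factor $(dL\log n)^{O(1)}$, where $L$ is the bit length of the input numbers. The hidden constants do not depend on $d$.}
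\[
\Ot\big(n^{2-1/O(\sqrt{d\log d})}\big).
\]

Our algorithm resembles that of Kasliwal, Polak, and Sharma~\cite{KPS25} for 3SUM in preprocessed universes. They count solutions modulo a prime with FFT, and they make the count exact by subtracting the false positives, which they have listed in advance. Used directly, this gains nothing for Hopcroft's problem. An FFT over $\Z_p^d$ costs about $p^d$ and leaves about $n^2/p$ false positives, and these two terms balance at the familiar $n^{2-2/(d+1)}$. We therefore replace the Fourier transform by a cheaper one that is wrong on a few pairs, and we list those pairs and subtract their errors.

\paragraph{The algorithm.}
An incidence is an equation $\ip ab=0$ between integer vectors. The fraction of small primes that divide $\ip ab$ is $1$ for an incidence and tiny otherwise. Summing this fraction over a block of $g$ hyperplanes, and rounding, gives the number of incidences of $a$ in that block. The fraction is a linear combination of $g^{O(1)}$ characters $\exp(2\pi\ii\, t\ip ab/p)$ with $p\leqslant g^{O(1)}$.

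Write $a\bmod p$ in binary, as a $0/1$ vector $x$ of length $k=O(d\log g)$. A character then takes the form $\exp(2\pi\ii\ip x\theta)$, where the vector $\theta$ depends on $b$ and matters only modulo~$1$. We pick the representative of each coordinate of $\theta$ at random so that its mean is zero. Then $|\ip x\theta|=O(\sqrt{k\log g})=O(\sqrt d\log g)$, except for a polynomially small fraction of the pairs, which are our false positives. On this short range the exponential is close to its Taylor polynomial of degree $O(\sqrt d\log g)$. That polynomial has only $g^{O(\sqrt d\log d)}$ monomials in $x$, whereas the FFT has size $g^{\Theta(d)}$.

Hence, for $g=n^{1/O(\sqrt d\log d)}$, one rectangular matrix product gives all block sums of the Taylor polynomials in time $\Ot(n^2/g)$. Further products, which compute a high moment of $\ip x\theta$ in each block, locate the false positives. Writing $a$ in base $d$ instead of base $2$ gives the stated exponent, and the method of conditional expectations removes the randomness.

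\paragraph{What about halfspaces?}
In offline halfspace range counting we have $n$ points and $n$ halfspaces, and we want the number of points in each halfspace. The classical exponent is again $2-2/(d+1)$~\cite{Mat93}. For the analogous problem with simplices, Chazelle~\cite{Cha97} proved that this is optimal when subtraction is forbidden.

Inequalities cannot be hashed modulo a prime, but they can be rounded. In Section~\ref{sec:halfspace} we count on a rounded instance and subtract the false positives caused by the rounding. The result is exact on every input. It matches our bound for Hopcroft's problem whenever few points are close to the bounding hyperplanes, and in particular for uniformly random points.

Table~\ref{tab:results} lists the old and new bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Time & Problem & Input\\
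\midrule
\cite{Cha93} & $n^{2-2/(d+1)}\log^{O(1)}n$ & incidences & reals, fixed $d$\\
\cite{Mat93} & $n^{2-2/(d+1)}2^{O(\log^*n)}$ & incidences, halfspaces & reals, fixed $d$\\
\cite{CZ22} & $O(n^{2-2/(d+1)})$ & incidences, halfspaces & reals, fixed $d$\\
\textbf{Theorem~\ref{thm:hopcroft}} & $\Ot(n^{2-1/O(\sqrt{d\log d})})$ & incidences & integers\\
\textbf{Theorem~\ref{thm:halfspace}} & $\Ot(n^{2-1/O(\sqrt{d\log d})})$ & halfspaces & fixed-point, few close pairs\\
\bottomrule
\end{tabular}
\caption{Algorithms for Hopcroft's problem and offline halfspace range counting.}
\label{tab:results}
\end{table}

\paragraph{Model of computation and dimension range.}
Our algorithms run on a word RAM with words of $O(\log(ndL))$ bits, and $d$ may grow with $n$. The saving over brute force is superpolylogarithmic as long as $d\leqslant(\log n)^{2-\Omega(1)}$ and $L$ is polylogarithmic. We have not optimized the constant in the exponent. With the value in our proof, the dimension from which we beat $2-2/(d+1)$ is a very large constant. In particular, we say nothing about the $n^{4/3}$ bound in the plane.

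\subsection{Other related work}

Summing a low-degree polynomial over blocks by rectangular matrix multiplication is the \emph{polynomial method}~\cite{Wil14,AWY15}. Alman and Williams~\cite{AW15} combined it with probabilistic polynomials of degree $O(\sqrt{k\log(1/\varepsilon)})$ for symmetric functions of $k$ bits. They also showed that the Walsh--Hadamard matrix is a low-rank matrix plus a sparse one, by interpolating on the typical range of an inner product~\cite{AW17}. That argument is the closest precedent for Section~\ref{sec:characters}. It relies on the inner product taking few values, which fails for characters of polynomially large order, and this is why we approximate. Dvir and Liu~\cite{DL20} give exact decompositions of cyclic Fourier matrices, but their saving in rank is subpolynomial.

Our remaining tools are also borrowed. Taylor truncation of a character under a moment bound is common in pseudorandomness~\cite{KNW10,GKM15}. The choice of $\theta$ is randomized rounding~\cite{RT87}. Large inner products were located through high powers in~\cite{Val15,Che20}. Before~\cite{KPS25}, a modular count together with a list of false positives was used as a certificate for 3SUM~\cite{CGI16}.

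Alman and Vassilevska Williams~\cite{AV26} recently broke the quadratic barrier for 3SUM by computing selected entries of a thin matrix product; see also~\cite{CIMY26,Car26}. In Hopcroft's problem all $n^2$ entries have to be tested, and we do not use their technique.

\paragraph{Limits.}
Boolean Orthogonal Vectors reduces to Hopcroft's problem over the integers in very slowly growing dimension~\cite{Wil18,Che20}. An $\Ot(n^{2-\varepsilon})$ bound with $\varepsilon>0$ independent of $d$ would therefore refute the Orthogonal Vectors conjecture. Moreover, by a result of Chen~\cite{Che18}, replacing $\sqrt{d\log d}$ with $d^{o(1)}$ in our theorem would imply that NEXP has no polynomial-size depth-two threshold circuits.

\section{Preliminaries}

\subsection{Notation}

Logarithms are binary, $[n]$ stands for $\{0,\ldots,n-1\}$, and $\chi(y):=\exp(2\pi\ii y)$. An $L$-bit integer has absolute value less than $2^L$. The \emph{$g$-blocks} of a list are obtained by cutting it into consecutive groups of $g$ elements, the last of which may be shorter.

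For a vector $\mu$ of nonnegative integers we write $|\mu|:=\sum_i\mu_i$, $\mu!:=\prod_i\mu_i!$, and $x^\mu:=\prod_ix_i^{\mu_i}$, with $0^0=1$. The multinomial theorem then reads
\begin{equation}\label{eq:multinomial}
\ip x\theta^s=\sum_{|\mu|=s}\frac{s!}{\mu!}\,x^\mu\theta^\mu .
\end{equation}

\subsection{Tools}

We rely on a theorem of Coppersmith~\cite{Cop82} (see~\cite{Wil14} for an exposition): an $N\times N^{0.1}$ matrix and an $N^{0.1}\times N$ matrix, with integer entries of polylogarithmic bit length, can be multiplied deterministically in time $N^2\log^{O(1)}N$. We use it in the following form.

\begin{lemma}[Block sums]\label{lem:blocks}
Let $g\leqslant\sqrt n$, and let $Y$, $Z$ be lists of at most $n$ integer vectors of dimension at most $(n/g)^{0.1}$, with entries of $\log^{O(1)}n$ bits. In deterministic time $\Ot(n^2/g)$ one can compute $\sum_{z\in J}\ip yz$ for every $y\in Y$ and every $g$-block $J$ of $Z$.
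\end{lemma}

\begin{proof}
Add up the vectors in each block of $Z$. This leaves at most $N:=\lceil n/g\rceil$ vectors. Split $Y$ into at most $g$ parts of at most $N$ vectors each, and apply Coppersmith's theorem to each part.
\end{proof}

The next lemma says that the integer parts of a vector can be chosen so as to make inner products small.

\begin{lemma}[Random lifts]\label{lem:lift}
Let $\varphi\in[0,1)^\Delta$. Independently for each $i$, set $\theta_i:=\varphi_i-1$ with probability $\varphi_i$, and $\theta_i:=\varphi_i$ otherwise. If $x\in\{0,1\}^\Delta$ has exactly $k\geqslant1$ ones, then for every integer $j\geqslant1$,
\[\E\big[\ip x\theta^{2j}\big]\leqslant(jk)^j.\]
\end{lemma}

\begin{proof}
Each $\theta_i$ has mean zero and lies in an interval of length $1$. Hoeffding's inequality gives $\Pr[\ip x\theta^2>y]\leqslant2e^{-2y/k}$. Therefore
\[
\E\big[\ip x\theta^{2j}\big]\leqslant\int_0^\infty 2e^{-2y/k}\,jy^{j-1}\,dy=2\,j!\,(k/2)^j\leqslant(jk)^j.\qedhere
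\]
\end{proof}

Finally, we need the error of the Taylor polynomial of $\chi$.

\begin{lemma}[Truncated characters]\label{lem:taylor}
Let $T>0$, $D\geqslant35T$, and $Q(y):=\sum_{s<D}(2\pi\ii y)^s/s!$. Then $|Q(y)-\chi(y)|\leqslant2^{-D}$ for all real $y$ with $|y|\leqslant T$.
\end{lemma}

\begin{proof}
The remainder is at most $(2\pi T)^D/D!\leqslant(2\pi eT/D)^D$, and $2\pi e<35/2$.
\end{proof}

\section{Algorithm for sums of characters}
\label{sec:characters}

This section contains our replacement for FFT, on which both applications rest. It sums a function of $\ip ab$ over blocks, provided that the function is a combination of few characters with small denominators. We fix the constant $C:=5000$.

\begin{theorem}\label{thm:characters}
Let $q\geqslant d\geqslant2$ be integers with $q^{C\sqrt{d\log d}}\leqslant n$. Let $A$, $B$ be lists of at most $n$ vectors in $\Z^d$ with $L$-bit entries, and let $\alpha_1,\ldots,\alpha_h\in[0,1)$ be $h\leqslant q$ fractions with denominators at most $q$. A deterministic algorithm preprocesses these in time $\Ot(n^2/q)$, after which it answers the following query in time $\Ot(n^2/g)$.

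Given a positive integer $g\leqslant q$ and complex numbers $c_1,\ldots,c_h$ of absolute value at most $1$, compute, for every $a\in A$ and every $g$-block $J$ of $B$, the sum
\[\sum_{b\in J}\sum_{r=1}^h c_r\,\chi\big(\alpha_r\ip ab\big)\]
up to additive error $1/8$. The algorithm reads $O(\log n)$ bits of each $c_r$.
\end{theorem}

\paragraph{Parameters.}
We set
\begin{gather*}
\ell:=\lceil\log_d q\rceil,\qquad k:=d\ell,\qquad \Delta:=dk,\qquad j:=4\lceil\log q\rceil,\\
T:=\sqrt{2jk},\qquad D:=\lceil35T\rceil,\qquad R:=\binom{\Delta+D}{D}.
\end{gather*}
Thus $R$ is the number of monomials of degree at most $D$ in $\Delta$ variables. Since $q\geqslant d\geqslant2$, each of the two ceilings in the first line at most doubles its argument. Hence $T$ lies between $\sqrt{8d/\log d}\,\log q$ and $\sqrt{32d/\log d}\,\log q$, and so
\begin{equation}\label{eq:D}
2j\leqslant98\log q\leqslant D\leqslant204\sqrt{d/\log d}\,\log q.
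\end{equation}
We also have $\Delta\leqslant2d^2\log q$, which gives $\Delta/D\leqslant d^2/49$ and
\[
R\leqslant\big(e(1+\Delta/D)\big)^D\leqslant d^{2D}\leqslant q^{408\sqrt{d\log d}}.
\]
By the assumption on $q$ we get $q^{12}R^{10}\leqslant n$, that is,
\begin{equation}\label{eq:R}
qR\leqslant(n/q^2)^{0.1}.
\end{equation}
The assumption also implies that $d$, $\Delta$, $j$, $D$ are polylogarithmic in $n$, and that $2^D\leqslant n$.

\paragraph{Preprocessing.}
We treat each fraction $\alpha=\alpha_r$ separately. Let $m$ be its denominator.

We first turn the character into a function of a $0/1$ vector. Index $\Delta$ coordinates by the triples $(i,s,z)\in[d]\times[\ell]\times[d]$. For $a\in A$, let $x_a\in\{0,1\}^\Delta$ have a one at $(i,s,z)$ if digit number $s$ of $a_i\bmod m$, in base $d$, equals $z$. As $m\leqslant d^\ell$, these digits determine $a_i\bmod m$, and $x_a$ has exactly $k$ ones. For $b\in B$, let $\varphi_b\in[0,1)^\Delta$ have at $(i,s,z)$ the fractional part of $\alpha zd^sb_i$. Then
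\[
\ip{x_a}{\varphi_b}\equiv\alpha\sum_i(a_i\bmod m)\,b_i\equiv\alpha\ip ab\pmod1 .
\]

Next, for every $b\in B$ we choose a vector $\theta_b\in(-1,1)^\Delta$ such that $\theta_b-\varphi_b$ is integral and
\[
\sum_{a\in A}\ip{x_a}{\theta_b}^{2j}\leqslant n(jk)^j. \tag{$\star$}
\]
Lemma~\ref{lem:lift} shows that such vectors exist. At the end of this section we find them all in time $\Ot(nR)$. Since $x_a$ is integral,
\begin{equation}\label{eq:char}
\chi\big(\alpha\ip ab\big)=\chi\big(\ip{x_a}{\theta_b}\big).
\end{equation}

The \emph{false positives} of $\alpha$ are the pairs to which Lemma~\ref{lem:taylor} does not apply:
\[F:=\{(a,b)\in A\times B:|\ip{x_a}{\theta_b}|>T\}.\]
Note that $(jk)^j=2^{-j}T^{2j}\leqslant T^{2j}/q^4$. Summing ($\star$) over $b$ therefore gives
\begin{equation}\label{eq:moment}
\sum_{a\in A}\sum_{b\in B}\ip{x_a}{\theta_b}^{2j}\leqslant\frac{n^2}{q^4}\,T^{2j},
\end{equation}
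and in particular $|F|\leqslant n^2/q^4$.

To list $F$, we compute the moment $\sum_{b\in J}\ip{x_a}{\theta_b}^{2j}$ for every $a\in A$ and every $q^2$-block $J$ of $B$. The vector $m\theta_b$ is integral. By~\eqref{eq:multinomial}, the number $\ip{x_a}{m\theta_b}^{2j}$ is the inner product of the integer vectors
\[
\big(x_a^\mu\big)_{|\mu|=2j}\qquad\text{and}\qquad\Big(\frac{(2j)!}{\mu!}\,(m\theta_b)^\mu\Big)_{|\mu|=2j}.
\]
Their entries have $O(\log^2n)$ bits, and their dimension is at most $R$ because $2j\leqslant D$. By~\eqref{eq:R}, Lemma~\ref{lem:blocks} computes all the moments exactly in time $\Ot(n^2/q^2)$.

All terms of a moment are nonnegative, so a pair $(a,J)$ that contains a false positive has moment greater than $T^{2j}$. By~\eqref{eq:moment}, at most $n^2/q^4$ pairs $(a,J)$ have such a large moment. We inspect the at most $q^2$ elements of each of them, and so we obtain $F$ in time $\Ot(n^2/q^2)$.

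Over all $h\leqslant q$ fractions, the preprocessing takes time $\Ot(n^2/q)$. We write $x_{a,r}$, $\theta_{b,r}$, and $F_r$ for the objects that belong to $\alpha_r$.

\paragraph{Query.}
Let $Q$ be the polynomial of Lemma~\ref{lem:taylor}, and abbreviate $S_{a,b,r}:=\ip{x_{a,r}}{\theta_{b,r}}$. For each $a$ and $J$ we return an approximation of
\begin{equation}\label{eq:output}
\underbrace{\sum_{b\in J}\sum_{r=1}^hc_r\,Q(S_{a,b,r})}_{\text{truncated transform}}
\;-\;
\underbrace{\sum_{r=1}^h\ \sum_{\substack{b\in J\\(a,b)\in F_r}}c_r\big(Q(S_{a,b,r})-\chi(S_{a,b,r})\big)}_{\text{errors on false positives}}.
\end{equation}
In this expression a false positive contributes $c_r\chi(S_{a,b,r})$, which is the correct value by~\eqref{eq:char}. Every other term is within $2^{-D}$ of the correct value by Lemma~\ref{lem:taylor}. There are at most $gh\leqslant q^2$ terms, so by~\eqref{eq:D} the expression is within $q^{-96}$ of the desired sum.

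Consider the first part of~\eqref{eq:output}. By~\eqref{eq:multinomial}, the sum $\sum_rc_rQ(S_{a,b,r})$ is the inner product, without conjugation, of the vectors
\[
\big(x_{a,r}^\mu\big)_{r,\mu}\qquad\text{and}\qquad
\Big(c_r\,\frac{(2\pi\ii)^{|\mu|}}{\mu!}\,\theta_{b,r}^\mu\Big)_{r,\mu},
\]
indexed by $1\leqslant r\leqslant h$ and $|\mu|<D$. Their dimension is at most $qR\leqslant(n/g)^{0.1}$. The first vector has $0/1$ entries, and the entries of the second have absolute value at most $(2\pi)^D\leqslant n^3$. We approximate the real and imaginary parts of the latter, to within $n^{-2}$, by multiples of $n^{-2}$. After scaling them to integers, two applications of Lemma~\ref{lem:blocks} give all block sums in time $\Ot(n^2/g)$. The rounding changes a block sum by at most $g\cdot qR\cdot2n^{-2}\leqslant2/n$.

For the second part of~\eqref{eq:output}, we go through the lists $F_r$, which have at most $n^2/q^3$ elements in total. We evaluate each term to within $n^{-2}$ and subtract it from its block. This takes polylogarithmic time per term, because $|Q(S_{a,b,r})|\leqslant R(2\pi)^D\leqslant n^4$ and so $O(\log n)$ bits of precision suffice. It adds an error of at most $q^2/n^2\leqslant1/n$ per block.

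The total error is at most $q^{-96}+3/n<1/8$, and the query takes time $\Ot(n^2/g)$.

\paragraph{Finding the lifts.}
It remains to satisfy ($\star$) deterministically. In~\cite{FKP24,KPS25} a modulus is built one factor at a time, by counting the false positives that each choice would leave. We build $\theta_b$ one coordinate at a time, with the moment in place of that count. The following lemma completes the proof of Theorem~\ref{thm:characters}.

\begin{lemma}\label{lem:derandomize}
For a fixed fraction $\alpha$, vectors $\theta_b$ that satisfy \textup{($\star$)} can be found for all $b\in B$ in deterministic time $\Ot(nR)$.
\end{lemma}

\begin{proof}
Compute $M_\mu:=\sum_{a\in A}x_a^\mu$ for all $\mu$ with $|\mu|=2j$, in time $\Ot(nR)$. By~\eqref{eq:multinomial}, the left-hand side of ($\star$) is the value at $\theta_b$ of the polynomial
\[
\Phi(\theta):=\sum_{|\mu|=2j}\frac{(2j)!}{\mu!}\,M_\mu\,\theta^\mu,
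\]
which has at most $R$ monomials and does not depend on $b$.

Fix $b$, and let $\theta$ be the random lift of $\varphi:=\varphi_b$ from Lemma~\ref{lem:lift}, so that $\E[\Phi(\theta)]\leqslant n(jk)^j$. Fix the coordinates of $\theta$ in turn, each time taking a possible value that does not increase the conditional expectation of $\Phi$. The final vector satisfies ($\star$).

By independence, the conditional expectation of $\theta^\mu$ is a product over the coordinates. A fixed coordinate contributes $\theta_i^{\mu_i}$, and a free one contributes
\[(1-\varphi_i)\varphi_i^{\mu_i}+\varphi_i(\varphi_i-1)^{\mu_i}.\]
All these products have denominators dividing $m^{2j+\Delta}$, a number with polylogarithmically many bits. Hence a conditional expectation of $\Phi$ can be computed exactly in time $\Ot(R)$, and we need at most $2\Delta$ of them for each $b$.
\end{proof}

\section{Algorithm for Hopcroft's problem}
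\label{sec:hopcroft}

We now prove the main result. In this section and the next, $d\geqslant2$ is the dimension of the geometric input. We apply Theorem~\ref{thm:characters} in dimension $d+1$, with
\[
\gamma:=\frac1{20C\sqrt{(d+1)\log(d+1)}}\qquad\text{and}\qquad g:=\lfloor n^\gamma\rfloor .
\]
With this choice, the theorem applies to every integer $q$ with $\max(d+1,g)\leqslant q\leqslant g^{20}$.

\begin{theorem}\label{thm:hopcroft}
Given $n$ points and $n$ hyperplanes in $d$ dimensions, with $L$-bit integer coordinates and coefficients, a deterministic algorithm computes the number of hyperplanes through each point in total time $\Ot(n^{2-\gamma})=\Ot\big(n^{2-1/O(\sqrt{d\log d})}\big)$.
\end{theorem}

\paragraph{Preprocessing.}
Represent a point $u$ by $a=(u,1)$, and a hyperplane $\{u:\ip vu=c\}$ by $b=(v,-c)$. Let $A$ and $B$ be the resulting lists. Incidences are the pairs with $\ip ab=0$. Since $|\ip ab|<(d+1)4^L$, a nonzero inner product has at most $\Lambda:=2L+d$ distinct prime divisors.

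If $g<\Lambda$, then $n^\gamma\leqslant\Lambda$, and checking all pairs already takes time $\Ot(n^{2-\gamma})$. So assume that $g\geqslant\Lambda\geqslant4$. Let $P$ be the set of the first $4g\Lambda$ primes. Then $|P|\leqslant g^3$, and every prime in $P$ is at most $|P|^2\leqslant g^6$. We run the preprocessing of Theorem~\ref{thm:characters} with $q:=g^9$ and the fractions $t/p$ for $p\in P$ and $t\in[p]$. There are at most $q$ of them, counted with repetitions.

\paragraph{Counting.}
The sum $\frac1p\sum_{t\in[p]}\chi(ts/p)$ is $1$ if $p$ divides the integer $s$, and $0$ otherwise. Hence
\[
f(s):=\sum_{p\in P}\sum_{t\in[p]}\frac1{p\,|P|}\,\chi(ts/p)
\]
is the fraction of primes in $P$ that divide $s$. For an incidence we have $f(\ip ab)=1$. For every other pair we have $0\leqslant f(\ip ab)\leqslant\Lambda/|P|=1/(4g)$. So if $a$ has exactly $I$ incidences in a $g$-block $J$, then
\[I\leqslant\sum_{b\in J}f(\ip ab)\leqslant I+\tfrac14.\]
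One query to Theorem~\ref{thm:characters} gives all these sums up to error $1/8$. Rounding the real part to the nearest integer recovers $I$ for every $a$ and $J$, and we add these numbers over $J$. The total time is $\Ot(n^2/g)=\Ot(n^{2-\gamma})$, which proves Theorem~\ref{thm:hopcroft}.

\paragraph{Remarks.}
Scanning the blocks with $I>0$ reports all $K$ incidences in additional time $\Ot(Kn^\gamma)$. Rational inputs are handled by clearing denominators in each vector separately. The identity
\[\|u-v\|^2-\rho=\big\langle(u,\|u\|^2,1),\,(-2v,1,\|v\|^2-\rho)\big\rangle\]
shows that the pairs at a prescribed squared distance $\rho$ among $n$ points of $\Z^d$ can also be counted in time $\Ot\big(n^{2-1/O(\sqrt{d\log d})}\big)$.

\section{Algorithm for halfspace range counting}
\label{sec:halfspace}

Here the points lie in the unit cube and their coordinates are multiples of $2^{-L}$. The halfspaces have $L$-bit integer coefficients. We call a point and a halfspace a \emph{close pair} if the $\ell_\infty$-distance from the point to the bounding hyperplane is at most $n^{-2\gamma}$.

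\begin{theorem}\label{thm:halfspace}
Given $n$ such points and $n$ such halfspaces, a deterministic algorithm computes the number of points in each halfspace in total time $\Ot(n^{2-\gamma}+Kn^\gamma)$, where $K$ is the number of close pairs.

If $L\geqslant\log n$ and the points are drawn uniformly at random, independently of the halfspaces, then the expected time is $\Ot(n^{2-\gamma})$.
\end{theorem}

\paragraph{Preprocessing.}
If $g<d$, we check all pairs, so assume that $g\geqslant d$. Write each halfspace as $\{u:\ip vu\leqslant c\}$ with $\|v\|_1=1$. If $|c|>1$, it contains all of the points or none, and we set it aside. Otherwise put $\sigma:=c-\ip vu$ for each point $u$. The point is inside exactly when $\sigma\geqslant0$, and $|\sigma|$ is its $\ell_\infty$-distance to the hyperplane.

Let $U:=4(d+1)(g+1)^2$. Represent the halfspace by $a:=\lfloor U\cdot(-v,c)\rfloor$ and the point by $b:=\lfloor U\cdot(u,1)\rfloor$, rounding each coordinate down. All entries lie in $[-U,U]$ before and after the rounding, so each product $a_ib_i$ changes by at most $2U$. Therefore
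\begin{equation}\label{eq:round}
\big|\ip ab-U^2\sigma\big|\leqslant\beta:=2(d+1)U.
\end{equation}

Let $m:=2(d+1)U^2+1$. From $g\geqslant d\geqslant2$ we get $d+1\leqslant g+1\leqslant g^2$, hence $U\leqslant g^8$ and $m\leqslant g^{20}$. We run the preprocessing of Theorem~\ref{thm:characters} with $q:=m$ and the fractions $t/m$ for $t\in[m]$.

\paragraph{Counting.}
Every $\ip ab$ is one of the $m$ integers of absolute value at most $(d+1)U^2$. Any $0/1$-valued function on these integers can be written as $\sum_{t\in[m]}c_t\chi(ts/m)$, where the $c_t$ are its discrete Fourier coefficients. They satisfy $|c_t|\leqslant1$, and we can compute them to the required precision in time $\Ot(m^2)$. Thus one query, followed by rounding, counts exactly how many elements of each block satisfy a given condition on $\ip ab$.

The first query counts the pairs with $\ip ab\geqslant-\beta$. By~\eqref{eq:round}, these include all pairs with $\sigma\geqslant0$. The others are false positives: they have $\sigma<0$, and so they satisfy $|\ip ab|\leqslant\beta$.

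The second query counts the pairs with $|\ip ab|\leqslant\beta$. Each such pair is close, because
\[|\sigma|\leqslant2\beta/U^2=(g+1)^{-2}\leqslant n^{-2\gamma}.\]
Hence at most $K$ of these block counts are nonzero. We scan those blocks using the original coordinates, find all false positives, and subtract them from the first count. The total time is $\Ot(n^2/g+Kg)$.

For random points, fix a halfspace and a coordinate $i$ with $|v_i|\geqslant1/d$. Given the other coordinates of $u$, the pair is close only if $u_i$ lies in an interval of length at most $2dn^{-2\gamma}$. This has probability $O(dn^{-2\gamma}+2^{-L})$. So $\E[K]=O(dn^{2-2\gamma})$, which completes the proof of Theorem~\ref{thm:halfspace}.

\paragraph{Remarks.}
If the points and halfspaces have integer coordinates and coefficients of absolute value at most $g$, no rounding is needed, and a single query gives the bound $\Ot(n^{2-\gamma})$ in the worst case. For arbitrary $O(\log n)$-bit inputs we do not know how to remove the dependence on $K$. Worst-case halfspace range counting, like Hopcroft's problem over the reals, is therefore not improved by our results.

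\end{document}
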